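# Magnetic moment of the $X_1(2900)$ state from a two-step light-cone sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the magnetic moment of the $X_1(2900)$, treated as a scalar $ud$ diquark bound to a vector $\bar c\bar s$ antidiquark. Gauge invariance fixes the coupling of the diquark to a real photon. In the factorized correlation function, this gives upper and lower bounds on the tetraquark moment in terms of the antidiquark moment, valid for every non-negative diquark spectral function and every Borel parameter. For the antidiquark we derive a closed-form sum rule through twist four that needs no residue as input. At leading order we obtain $\mu_{X_1}=(-0.12\pm0.13)\,\mu_N$, to be compared with the existing value $0.79^{+0.36}_{-0.39}\,\mu_N$. Uncalculated radiative corrections may add about $0.1\,\mu_N$ to the uncertainty. If the state consists instead of two scalar diquarks in a $P$ wave, no photon distribution amplitude enters and the moment is $(0.27\pm0.07)\,\mu_N$.

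*Keywords:* magnetic dipole moment, $X_1(2900)$, diquarks, light-cone sum rules

## I. INTRODUCTION

The $D^-K^+$ spectrum measured by LHCb in $B^+\to D^+D^-K^+$ contains a $J^P=1^-$ structure, the $X_1(2900)$, with [1]

$$m_X=2904\pm5\pm1\ \text{MeV},\qquad \Gamma=110\pm11\pm4\ \text{MeV}.$$

Its minimal quark content is $ud\bar c\bar s$. It has been interpreted as a $\bar D_1K$ molecule [2], a rescattering effect [3], a scalar diquark bound to a vector antidiquark [4], and an orbitally excited tetraquark [5].

Özdem and Azizi [6] calculated its magnetic moment with light-cone sum rules (LCSR), using the current and residue of Ref. [4]. They found $0.79^{+0.36}_{-0.39}\,\mu_N$. To our knowledge this is still the only determination, and it serves as the benchmark in the recent study of related $1^+$ states [7].

There are two reasons to return to the problem. First, the direct expansion of the four-quark correlator is poorly behaved near the resonance: we show below that its first power correction exceeds the leading term. Second, the expression printed in Ref. [6] has no term containing the magnetic susceptibility $\chi$ of the quark condensate. We find this leading-twist term to be the largest nonperturbative contribution.

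We therefore proceed in two steps. We reduce the four-quark sum rule to a two-quark one without expanding the diquark, and then evaluate the two-quark sum rule where its expansion is well behaved.

Several ingredients come from earlier work. Diquark sum rules were developed in Refs. [8,9], and an elementary diquark was used in baryon sum rules in Ref. [10]. Normalization by the two-point function goes back to Ref. [11]. Moments of heavy axial-vector mesons were calculated in Ref. [12], from a different Lorentz structure. Reference [7] observed that the charm charge drops out of the trace for a spin-zero antidiquark. The reduction formula, its bounds and the antidiquark sum rule are the new results.

Section II contains the formalism, Sec. III the numerical analysis and Sec. IV the conclusions. The antidiquark sum rule is derived in the Appendix.

## II. FORMALISM

We use the Euclidean metric and measure charges in units of $e$. The correlation function is

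$$\Pi_{\mu\nu}=\int d^4x\,e^{-ipx}\langle J_\mu(x)J_\nu^\dagger(0)\rangle_A ,\qquad A_\mu(y)=\varepsilon_\mu e^{iqy},\tag{1}$$

with $q^2=q\varepsilon=0$. The current is that of Refs. [4,6],

$$J_\mu=\phi^aj^a_\mu,\qquad \phi^a=\epsilon^{abc}u_b^TC\gamma_5d_c,\qquad j^a_\mu=\epsilon^{amn}\bar c_m\gamma_\mu\gamma_5C\bar s_n^T .\tag{2}$$

The diquark has charge $e_D=1/3$ and the antidiquark has charge $e_V=-1/3$. We write $p'=p-q$, $f_{\mu\nu}=q_\mu\varepsilon_\nu-q_\nu\varepsilon_\mu$ and $\bar u=1-u$.

On the hadronic side, a narrow spin-one state of mass $m$, charge $Q$ and residue $\lambda$ contributes

$$\lambda^2\frac{[T(p)\,\Gamma\,T(p')]_{\mu\nu}}{(p^2+m^2)(p'^2+m^2)},\qquad T_{\mu\nu}(p)=\delta_{\mu\nu}+\frac{p_\mu p_\nu}{m^2},\tag{3}$$

$$\Gamma_{\mu\nu}=(p\varepsilon)\Big(2Q\,\delta_{\mu\nu}+G_3\frac{q_\mu q_\nu}{m^2}\Big)+G\,f_{\mu\nu}.$$

Its magnetic moment is $\mu=Ge/2m$. As in Ref. [6], we select the structure $q_\mu\varepsilon_\nu$, discarding $p_\mu\varepsilon_\nu$. Spin-zero states come with $p_\mu$ or $p'_\nu$ and do not contribute to it.

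Let $P=p-uq$, so that $P^2=\bar up^2+up'^2$. We write the coefficient of $q_\mu\varepsilon_\nu$, and the coefficient of $\delta_{\mu\nu}$ at zero field, as

$$\int_0^1du\int_0^\infty d\tau\,\tau\,e^{-\tau P^2}B_1(\tau,u),\qquad \int_0^\infty d\tau\,e^{-\tau p^2}B_0(\tau).$$

The symmetric double Borel transformation sets $u=1/2$ and $\tau=1/M^2$. The pole gives $B_0=\lambda^2e^{-m^2\tau}$ and $B_1=GB_0$. Writing $B_i=\int ds\,\rho_i(s)e^{-s\tau}$ and subtracting the continuum above $s_0$, we have

$$G=\frac{\int^{s_0}ds\,\rho_1(s)e^{-s/M^2}}{\int^{s_0}ds\,\rho_0(s)e^{-s/M^2}} ,\tag{4}$$

in which the residue has canceled.

On the QCD side we make two assumptions, which specify the diquark-antidiquark picture used here.

1. The correlator is the product of a diquark and an antidiquark correlator, each with a straight color string, and the diquark has a non-negative spectral function. Gluon exchange between the two is thus neglected, as at leading order.
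2. The $X_1$ is dual to the part of this product with $s<s_0$ in which the antidiquark is in its lowest $1^-$ level $V$. This is the assignment proposed in Ref. [4].

Consider the diquark first, and divide its correlator by the phase $W=\exp[ie_D\int_0^1du\,x\cdot A(ux)]$. The quotient is a gauge-invariant scalar. Its part linear in $\varepsilon$ must have the form $(x\varepsilon)\,h(x^2,qx)$, since $q\varepsilon=0$. Invariance under $\varepsilon\to\varepsilon+q$ requires $(qx)h=0$, so $h=0$. Hence, to first order in the field,

$$\langle\phi(x)\phi^\dagger(0)\rangle_A=W\int d\sigma\,\rho_D(\sigma)\,\Delta_\sigma(x),\tag{5}$$

where $\Delta_\sigma$ is the free scalar propagator of squared mass $\sigma$. This is the selection rule against $0\to0$ radiative transitions, written in coordinate space. It holds for arbitrary interactions inside the diquark. The same argument applies to a pointlike scalar, so the diquark acts on a real photon as a superposition of pointlike scalars.

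The four-quark correlator is now a one-loop integral over Eq. (5) and the antidiquark pole. The latter is Eq. (3) with parameters $m_V$, $e_V$ and $G_V$. Give the antidiquark and diquark lines the proper times $\tau/z$ and $\tau/\bar z$, with $\bar z=1-z$. After a shift, the loop momentum $\ell$ is Gaussian with

$$\langle\ell_\mu\ell_\nu\rangle=\kappa\,\delta_{\mu\nu},\qquad\kappa=\frac{z\bar z}{2\tau}.$$

The remaining measure is

$$\frac{d\tau\,dz}{16\pi^2\tau}\,e^{-\tau(P^2+\mathcal M^2)},\qquad \mathcal M^2=\frac{m_V^2}{z}+\frac{\sigma}{\bar z}.$$

A photon inserted on a line adds $\int du$ and a factor of that line's proper time. There are three contributions.

*No photon.* The projector $T(\ell+zp)$ gives $1+\kappa/m_V^2$.

*Photon on the antidiquark.* Its momenta are $K=\ell+zP+uq$ and $K'=K-q$. Terms that cancel one of its propagators are removed by the double Borel transformation, so we may put $K^2=K'^2=-m_V^2$ and $Kq=0$. The only parts of $T\Gamma T$ that can produce $\varepsilon_\nu$ are then

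$$G_V\,q_\mu\Big[\varepsilon_\nu+\frac{(K\varepsilon)K'_\nu}{m_V^2}\Big]+2e_V\frac{(K\varepsilon)K'_\mu K_\nu}{m_V^2}.$$

Since $K'=\ell+zp-(1-u\bar z)q$, the coefficient of $q_\mu\varepsilon_\nu$ at $u=1/2$ is

$$G_V\Big(1+\frac{\kappa}{m_V^2}\Big)-e_V(1+z)\frac{\kappa}{m_V^2}.$$

*Photon on the diquark.* The numerator is $2e_D[(P-K)\varepsilon]\,T_{\mu\nu}(K)$ with $K=\ell+zP$. It gives $e_Dz\kappa/m_V^2$.

The last two contributions enter $B_1$ with weights $1/z$ and $1/\bar z$. Because $e_D=-e_V$ and $(1+z)/z+z/\bar z=1/(z\bar z)$, their charge terms add up to $-e_V/(2\tau m_V^2)$. The factor $\tau^{-n}e^{-\tau\mathcal M^2}$ has the spectral density $(s-\mathcal M^2)^{n-1}\theta(s-\mathcal M^2)/(n-1)!$. Up to a common constant, therefore,

$$\rho_0=\int d\sigma\,\rho_D\int dz\,\theta(s-\mathcal M^2)\,w,\qquad w=1+\frac{z\bar z(s-\mathcal M^2)}{2m_V^2},$$

$$\rho_1=\int d\sigma\,\rho_D\int dz\,\theta(s-\mathcal M^2)\Big[\frac{G_V}{z}\,w+\frac{s-\mathcal M^2}{6m_V^2}\Big].\tag{6}$$

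Equation (4) becomes $G_X=aG_V+b$. Here $a$ and $b$ are the averages of $1/z$ and of $(s-\mathcal M^2)/(6m_V^2w)$ with the positive measure that defines its denominator.

These averages can be bounded without knowing $\rho_D$. Clearly $a\ge1$. The bound on $b$ below follows from $w\ge1$ and $\mathcal M^2\ge m_V^2$. For the upper bound on $a$, fix $s$ and $\sigma$, and let $E_V$ and $k$ be the antidiquark's center-of-mass energy and momentum. Then

$$z=\frac{E_V+k\xi}{\sqrt s},\qquad w=1+\frac{k^2(1-\xi^2)}{2m_V^2},\qquad -1\le\xi\le1 .$$

The even part of $1/z$ increases with $\xi^2$, whereas $w$ decreases. By Chebyshev's integral inequality, the weighted average of $1/z$ is at most the unweighted one. The latter equals $(\sqrt s/k)\,\mathrm{arsinh}(k/m_V)\le\sqrt s/m_V$. We arrive at

$$\boxed{\,G_X=aG_V+b,\qquad 1\le a\le\frac{\sqrt{s_0}}{m_V},\qquad 0\le b\le\frac{s_0-m_V^2}{6m_V^2}\,}\tag{7}$$

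for every $M^2$ and every non-negative $\rho_D$. The diquark mass, the $u$ and $d$ condensates and all radiative corrections inside the diquark can only move $a$ and $b$ within these intervals.

The second step is to apply Eq. (4) to the antidiquark correlator, with its own parameters $\hat M^2$ and $\hat s_0$. This gives

$$G_V=\frac{e_{\bar c}N_c+e_{\bar s}N_s}{N_0},\qquad m_V^2=-\frac{\partial\ln N_0}{\partial(1/\hat M^2)},\tag{8}$$

where $e_{\bar c}=-2/3$ and $e_{\bar s}=1/3$. The functions $N_0$, $N_c$ and $N_s$ are given in Eqs. (A6)–(A8).

The current $j_\mu$ is not conserved, so it also creates the scalar antidiquark $S$. Assumption 2 leaves this component out, together with its interference with $V$. It describes a different assignment, with two scalar diquarks in a $P$ wave, which the same loop also covers.

For this assignment the antidiquark numerator is $K_\mu K_\nu$ without a photon and $2e_V(K\varepsilon)K_\mu K'_\nu$ with one. The three contributions become $\kappa$, $e_V\bar z\kappa$ and $e_Dz\kappa$, so

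$$G_X^{(P)}=\frac13\Big\langle\frac1{\bar z}-\frac1z\Big\rangle ,$$

with weight $z\bar z(s-\mathcal M^2)=k^2(1-\xi^2)$. For a diquark of definite mass $m_D$, and with the ratio evaluated at $s=m_X^2$, this gives

$$\mu^{(P)}_{X_1}=\frac e6\Big[\frac{g(k/E_D)}{E_D}-\frac{g(k/E_S)}{E_S}\Big],\qquad g(v)=\frac{3}{2v^3}\big[v-(1-v^2)\,\mathrm{artanh}\,v\big].\tag{9}$$

Here $E_D$ and $E_S$ are the center-of-mass energies. The moment is positive whenever $m_S>m_D$, and it contains no photon distribution amplitude (DA).

## III. NUMERICAL ANALYSIS

We take the inputs of Ref. [6]: $m_c=1.275$ GeV, $m_s=0.096$ GeV, $\langle\bar ss\rangle=-0.8\,(0.24\ \text{GeV})^3$ and $m_0^2=0.8\ \text{GeV}^2$. The photon DAs are those of Ref. [13] at the scale $\nu=1$ GeV, with the parameters tabulated in Ref. [12]. They have $\chi=3.15\ \text{GeV}^{-2}$ [13], $f_{3\gamma}=-0.0039\ \text{GeV}^2$ and, at $u=1/2$,

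$$\varphi_\gamma=1.5,\quad\psi^a=-8.83,\quad\psi^v=4.49,\quad\mathbb A=4.53,\quad\mathbb B=1.25 .$$

We also define $c=-\tfrac{4\pi^2}{3}m_c\langle\bar ss\rangle=0.1856\ \text{GeV}^4$.

We first examine the direct four-quark expansion. A free diquark multiplies the antidiquark correlator by $1/x^6$, which raises $n$ by three in Eq. (A5). With $r=m_c^2/s$, the ratio of the $\langle\bar ss\rangle$ term to the perturbative term in $\rho_0$ is then

$$-\frac{144\,c}{s^2}\;\frac{\int_r^1dz\,\bar z^2(1-r/z)^2}{\int_r^1dz\,z\bar z^3(3+z)(1-r/z)^4}.\tag{10}$$

At $s=m_X^2$ the integrals are $0.0407$ and $0.0116$, and the ratio is $-1.3$. The first correction thus reverses the sign of the spectral density at the resonance. In the two-quark sum rule $N_0$, the condensate term is only $-0.17$ times the perturbative term.

For Eq. (8) we use

$$2\ \text{GeV}^2\le\hat M^2\le3\ \text{GeV}^2,\qquad 7\ \text{GeV}^2\le\hat s_0\le9\ \text{GeV}^2 .$$

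At $\hat s_0=8\ \text{GeV}^2$ the pole contribution to $N_0$ lies between 52% and 72%.

All integrals reduce to elementary functions and the exponential integral, so the numbers can be checked by hand. At the center of the window, the integrals $L_n=\int_{m_c^2}^{\hat s_0}ds\,s^ne^{-s/\hat M^2}$ in GeV units are

$$L_1=4.3131,\quad L_0=1.2029,\quad L_{-1}=0.4012,\quad L_{-2}=0.1555 .$$

Table I lists the individual terms and Table II the dependence on the parameters.

**Table I.** Contributions in $\text{GeV}^4$ at $\hat M^2=2.5\ \text{GeV}^2$ and $\hat s_0=8\ \text{GeV}^2$.

| Term | $N_0$ | $N_c$ | $N_s$ |
|---|---|---|---|
| perturbative | 0.571 | 0.891 | 1.786 |
| linear in $m_s$ | −0.067 | −0.103 | 0.120 |
| quark condensate | −0.097 | −0.097 | – |
| mixed condensate | 0.005 | −0.003 | – |
| twist 2 | – | – | −1.055 |
| twist 3 | – | – | −0.052 |
| twist 4 | – | – | 0.102 |
| total | 0.412 | 0.689 | 0.901 |

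**Table II.** Stability of the antidiquark sum rule, in GeV units.

| $\hat M^2$ | $\hat s_0$ | $m_c$ | $N_0$ | $N_c$ | $N_s$ | $m_V$ | $G_V$ |
|---|---|---|---|---|---|---|---|
| 2.0 | 8 | 1.275 | 0.225 | 0.382 | 0.524 | 2.47 | −0.354 |
| 2.5 | 8 | 1.275 | 0.412 | 0.689 | 0.901 | 2.45 | −0.385 |
| 3.0 | 8 | 1.275 | 0.616 | 1.022 | 1.309 | 2.45 | −0.398 |
| 2.5 | 7 | 1.275 | 0.332 | 0.554 | 0.740 | 2.38 | −0.368 |
| 2.5 | 9 | 1.275 | 0.477 | 0.800 | 1.030 | 2.52 | −0.398 |
| 2.5 | 8 | 1.45 | 0.269 | 0.439 | 0.618 | 2.57 | −0.324 |

Twists three and four are 5% and 10% of twist two. The mass $m_V$ follows the threshold, in line with the absence of a sharp mass prediction for negative-parity diquarks in Ref. [9]. The ratio $G_V$, however, is stable.

The largest uncertainty comes from the product $\chi\langle\bar ss\rangle\varphi_\gamma(1/2)$. We vary it by 30%, which covers the value of $\chi\varphi_\gamma(1/2)$ extracted from $D^*\to D\gamma$ [14] and the uncertainty of the condensate. Lattice calculations [15] suggest a larger normalization, which would make $G_V$ more negative.

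We also estimate the leading soft term omitted by assumption 1. In it, the photon and a gluon attach to the $u$ or $d$ line through the twist-three amplitude $\mathcal V$, and the gluon ends on $\bar s$ or $\bar c$. For free diquark propagators, this shifts the charges multiplying the hard spin terms by $\epsilon x^2$, where

$$|\epsilon|=\frac{15\pi^2}{128}(e_u+e_d)\,|f_{3\gamma}\omega^V_\gamma|=0.006\ \text{GeV}^2$$

for $\omega_\gamma^V=3.8$. By Eq. (A5), $G_V$ changes by about $4|\epsilon|m_c^2(e^{-m_c^2/\hat M^2}+L_{-1})/N_0=0.08$. We count this as an uncertainty. Table III collects all of them.

**Table III.** Uncertainties of $G_V$.

| Source | $\delta G_V$ |
|---|---|
| twist 2 (30%) | 0.26 |
| twist 3 and twist 4 (100% each) | 0.04, 0.08 |
| nonfactorizable twist 3 | 0.08 |
| $m_s$ (30 MeV) | 0.07 |
| $m_c$ (up to 1.45 GeV) | 0.06 |
| $\hat M^2$ and $\hat s_0$ | 0.03, 0.02 |
| $\langle\bar ss\rangle$ in the other terms (15%) | 0.02 |
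| sum in quadrature | 0.30 |

Thus $G_V=-0.39\pm0.30$. For any $s_0\le12.5\ \text{GeV}^2$, which includes the whole range used in Ref. [6], Eq. (7) gives $a\le1.44$ and $b\le0.18$. At the central value of $G_V$ this means $-0.56\le G_X\le-0.21$. Taking the midpoint and using $\mu_{X_1}=G_X(m_N/m_X)\mu_N$, we obtain

$$\boxed{\ \mu_{X_1}=(-0.12\pm0.06\pm0.12)\,\mu_N=(-0.12\pm0.13)\,\mu_N\ }\tag{11}$$

The first uncertainty spans the full range allowed by Eq. (7). The second comes from Table III.

Like the result of Ref. [6], Eq. (11) is of leading order in $\alpha_s$. Independent corrections of 20% to the charm and strange terms would contribute another $0.10\,\mu_N$, for a total of $0.17\,\mu_N$. This last figure is an estimate and not a calculation.

Two limits test the analytic result. For $m_c\to\infty$, Eqs. (A6) and (A7) give $N_c/N_0\to1$, which is the Dirac moment required by heavy-quark symmetry. For massless quarks without condensates they give, with Eq. (A8), $N_c/N_0=N_s/N_0=2$. This is the known free-loop value for the $\rho$ meson [16].

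The quark model offers a numerical comparison. A $\bar c$ coupled to a $p_{1/2}$ strange antiquark has $\mu=\mu_{\bar c}+\mu_{\bar s}/3\simeq(-0.40+0.20)\,\mu_N$. The two terms of Eq. (8) correspond to $(-0.43+0.28)\,\mu_N$.

One can also form the combination $-\tfrac13\mu(D_1^+)-\tfrac23\mu(D_1^0)$, which has the quark charges of our antidiquark. The values of Ref. [12] give $-0.42\,\mu_N$. This has the same sign and a larger magnitude, but it refers to nonstrange quarks and to a structure that receives no twist-two contribution.

For the $P$-wave assignment we take $m_D=0.55\pm0.15$ GeV and $m_S=1.95\pm0.15$ GeV, guided by diquark sum rules [9,17]. Then $E_D=0.849$ GeV, $E_S=2.055$ GeV and $k=0.647$ GeV. Equation (9) gives

$$\mu^{(P)}_{X_1}=(0.27\pm0.07)\,\mu_N ,\tag{12}$$

where the uncertainty reflects the two masses only.

## IV. SUMMARY AND CONCLUSION

We have expressed the magnetic moment of the $X_1(2900)$ through that of its antidiquark. Within the two assumptions of Sec. II, the reduction (6) and the bounds (7) are exact. They remove the tetraquark residue and the four-quark Borel parameter as inputs, and they avoid the poorly behaved expansion exhibited in Eq. (10).

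The resulting moment, $(-0.12\pm0.13)\,\mu_N$, has about one third of the uncertainty of the earlier determination and lies $0.9\,\mu_N$ below it. It is small because a negative charm term nearly cancels a positive strange term. The central value is negative, but the present accuracy does not establish the sign. The $P$-wave assignment gives a positive moment, which also lies below the earlier range.

The quoted uncertainties do not cover a failure of the diquark picture, mixing between the two assignments, or effects of the finite width. Within the picture, further progress depends mainly on the strange-quark photon DA at $u=1/2$ and on the $O(\alpha_s)$ corrections.

## APPENDIX: DERIVATION AND EXPLICIT EXPRESSIONS OF $N_0$, $N_c$ AND $N_s$

In this Appendix $\tau=1/\hat M^2$. We define $\hat x=\gamma_\mu x_\mu$, $\Sigma=\tfrac12\gamma_\mu\gamma_\nu f_{\mu\nu}$ and $\int_u=\int_0^1du\,e^{iuqx}$. The symbol $W$ denotes the phase appropriate to each line.

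For a quark of charge $e_q$, the squared Dirac operator is $D^2+e_q\Sigma e^{iqx}$. To first order in a real photon, its heat kernel is the free one multiplied by $W(1+e_qt\int_u\Sigma)$. Using $D_\mu W=-e_qW\int_uu\,(fx)_\mu$, one recovers the light-cone propagator [18]

$$S=W\int_0^\infty\frac{dt}{(4\pi t)^2}e^{-x^2/4t-m^2t}\Big\{m+\frac{\hat x}{2t}+e_q\int_u\Big[mt\,\Sigma+\frac{\bar u\,\hat x\Sigma+u\,\Sigma\hat x}{2}\Big]\Big\}.\tag{A1}$$

We use this for the charm quark. For $\psi=C\bar s^T$ we expand in $m_s$ and add the matrix elements of Ref. [13], in the form collected in Ref. [14]. In Euclidean notation,

$$\begin{aligned}W^{-1}S_\psi={}&\frac{\hat x}{2\pi^2x^4}+U+e_{\bar s}\int_u\Big\{\alpha(u)\hat x\Sigma+\alpha(\bar u)\Sigma\hat x-\frac{m_s\Sigma}{16\pi^2}\ln\frac{\nu^2x^2e^{2\gamma_E}}4\\&-\frac{\langle\bar ss\rangle}{12}\Big[\Big(\chi\varphi_\gamma-\frac{x^2}{16}\mathbb A\Big)\Sigma+\frac{\mathbb B}{16}(\hat x\Sigma\hat x-x^2\Sigma)\Big]\Big\},\end{aligned}\tag{A2}$$

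where

$$U=\frac{m_s}{4\pi^2x^2}-\frac{\langle\bar ss\rangle}{12}\Big(1-\frac{m_0^2x^2}{16}\Big),$$

$$\alpha=\frac{\bar u}{8\pi^2x^2}+\alpha_3,\qquad \alpha_3=-\frac{f_{3\gamma}}{96}\Big[\psi^a(u)+4\int_0^u\psi^v\Big].$$

The logarithm is what remains of the mass term of Eq. (A1) after its infrared part is absorbed into $\chi\langle\bar ss\rangle$ in the $\overline{\rm MS}$ scheme. We omit the gluon condensate, products of $m_s$ with condensates or DAs, and the simultaneous emission of a photon and a gluon by the charm line.

The antidiquark correlator is proportional to $\tfrac14\mathrm{Tr}[\gamma_\mu\gamma_5S_\psi(x,0)\gamma_\nu\gamma_5S_c(0,x)]$. The required traces follow from $\tfrac14\mathrm{Tr}[\gamma_\mu\Sigma\gamma_\nu]=f_{\mu\nu}$ and $\hat x\gamma_\mu\hat x=2x_\mu\hat x-x^2\gamma_\mu$. In particular,

$$-\tfrac14\mathrm{Tr}[\gamma_\mu\hat x\Sigma\gamma_\nu\hat x]=x^2f_{\mu\nu}-2x_\mu(xf)_\nu,$$

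$$-\tfrac14\mathrm{Tr}[\gamma_\mu\Sigma\hat x\gamma_\nu\hat x]=x^2f_{\mu\nu}-2(fx)_\mu x_\nu .$$

The proper-time integrals produce the Gaussian $e^{-x^2/4\tau}$. Under its Fourier transform, $x_\mu$ has mean $-2i\tau P_\mu$ and covariance $2\tau\delta_{\mu\nu}$. A factor $(qx)h(u)$ becomes $ih'(u)$ after integration by parts. The coefficient of $q_\mu\varepsilon_\nu$ at $u=1/2$ is therefore obtained from

$$\begin{gathered}f_{\mu\nu}\to1,\qquad h\,x_\mu(xf)_\nu\to-\tau h',\qquad h\,(fx)_\mu x_\nu\to2\tau h,\\ h\,q_\mu(xf)_\nu\to ih',\qquad i(x\varepsilon)x_\mu x_\nu\to-2\tau^2 .\end{gathered}\tag{A3}$$

Let the charm proper time be $\tau/z$, and factor out the scalar charm propagator $\Delta_c$. The zero-field coefficient of $\delta_{\mu\nu}$ is

$$C_0=\frac{z\,(x^2-4\tau)}{4\pi^2\tau x^4}-m_cU .$$

The coefficient of $q_\mu\varepsilon_\nu$ is

$$\begin{aligned}C_1={}&e_{\bar c}\frac\tau zC_0+(e_{\bar c}+e_{\bar s})\frac{z\tau}{\pi^2x^4}+e_{\bar s}\Big\{\frac z\tau\big[\alpha x^2-\tau(2\alpha-\alpha')\big]-\frac12(2\alpha_3-\alpha_3')\\&+\frac{m_cm_s}{16\pi^2}\ln\frac{\nu^2x^2e^{2\gamma_E}}4+\frac{m_c\langle\bar ss\rangle}{12}\Big[\chi\varphi_\gamma-\frac{x^2\mathbb A+4\tau\mathbb B}{16}\Big]\Big\}.\end{aligned}\tag{A4}$$

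The first term is emission from the charm line, and the second comes from the phase $W$. All the remaining terms follow from Eqs. (A2) and (A3), except for $-\tfrac12(2\alpha_3-\alpha_3')$. That term is the three-particle contribution, which we now derive.

Let $\Sigma_G$ be the gluonic analog of $\Sigma$. The twist-three quark-antiquark-gluon matrix element has the form

$$\langle\psi(x)\bar\psi(0)\otimes\Sigma_G(vx)\rangle=e_{\bar s}\big[k_V\,\hat q\otimes\Sigma+k_A\,\hat q\gamma_5\otimes\Sigma\gamma_5\big].$$

Define $h$ by $\int_0^1dv\,v\,(k_V+k_A)=\int_uh$. The Dirac equation for $\psi(x)$ gives $\int_u[4\alpha_3+2iu(qx)\alpha_3-(qx)h]=0$, that is,

$$ih'=2\alpha_3-2u\alpha_3' .$$

For a color-singlet pair, attaching the gluon to the charm line gives $-e_{\bar s}h\,q_\mu(xf)_\nu$, plus terms proportional to $q_\nu$. The antidiquark has half the color factor of a singlet. Equation (A3) then yields the stated term.

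The twist-four three-particle amplitudes do not contribute. The part of their trace that is antisymmetric in $\mu\nu$ is proportional to $\mathcal S+\tilde{\mathcal S}$, which vanishes for the adopted parameters $\kappa^+=\zeta_1^+=\zeta_2^+=0$. The symmetric part involves the amplitudes $\mathcal T_i$. It is odd under $u\leftrightarrow\bar u$ and vanishes at $u=1/2$.

To complete the Borel transformation, write $(4/x^2)^n=\int_0^\infty d\eta\,\eta^{n-1}e^{-\eta x^2/4}/\Gamma(n)$ and set $\eta=\bar z/\tau$. This gives

$$\Delta_c\,z^j\Big(\frac4{x^2}\Big)^n\to\frac{\tau^{-n}}{\Gamma(n)}\int_0^1dz\,z^j\bar z^{\,n-1}e^{-m_c^2\tau/z}.\tag{A5}$$

With $E=e^{-m_c^2\tau}$, the right side continues to $E$ at $n=0$ and to $\tau(j+m_c^2\tau)E$ at $n=-1$. The logarithm follows from the derivative with respect to $n$ at $n=0$.

We apply Eq. (A5) to $16\pi^2C_0$ and $16\pi^2C_1/\tau$ and subtract the continuum. With $r=m_c^2/s$ and $\int_s=\int_{m_c^2}^{\hat s_0}ds\,e^{-s\tau}$, the results are

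$$N_0=\int_s\Big[\frac s6(1-r)^2(2+r)-m_cm_s(1-r)\Big]-cE\Big[1-\frac{m_0^2m_c^2\tau^2}{4}\Big],\tag{A6}$$

$$N_c=\int_s\Big[\frac s6(1-r)^2(4-r)+m_cm_s\ln r\Big]-cE\Big[1-\frac{m_0^2\tau}{4}(m_c^2\tau-1)\Big],\tag{A7}$$

$$\begin{aligned}N_s={}&\int_s\Big[\frac s6(4-3r-r^3)-m_cm_s\ln\frac{s(1-r)^2}{\nu^2}-c\chi\varphi_\gamma-\frac{\pi^2}{6}f_{3\gamma}(\psi^a+6\psi^v)\Big]\\&+E\Big[\frac c4\big(m_c^2\tau\,\mathbb A+\mathbb B\big)-\frac{2\pi^2}{3}m_c^2f_{3\gamma}\psi^a\Big],\end{aligned}\tag{A8}$$

where all DAs are evaluated at $u=1/2$.
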